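# How Wrong Can the Game Get? The Exact Price of Anarchy of a Diverse Population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents in a routing game may act on costs that differ from the true ones, each according to her own altruism, toll-sensitivity or attitude to risk. We determine the resulting *biased price of anarchy* (BPoA) exactly, in the worst case over all networks. For any finite set of biases, any population shares, and any class of costs closed under changes of units, it equals the best constant in an inequality about a single edge. The main step shows that a single-commodity network can implement every envy-free menu of routes.

We then derive closed formulas for arbitrary distributions of the common biases. For costs $a+bx^d$, general networks and series-parallel networks give the two sides of one minimax inequality. For convex costs, if every agent has an altruism level in $[\beta,1]$, the worst case is $1/(2\beta-1)$ when $\beta>1/2$ and is unbounded otherwise. The known value for a common level $\beta$ is $1/\beta$.

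## 1 Introduction

Drivers who share a road network need not evaluate it in the same way. One avoids tolls, another fears unexpected delays, and a third is an autonomous vehicle programmed to spare other traffic. A planner who cares about total latency sees all of them optimizing the wrong costs. Meir and Parkes [15] measure the damage by the *biased price of anarchy*: the true cost of the worst equilibrium under perceived costs, divided by the true optimum.

Without biases there is a complete answer. Roughgarden [19] showed that the worst case over all networks is given by a smoothness inequality for one cost function, and that it is approached on Pigou's two-link network. For affine costs it is $4/3$.

Diversity changes this picture, as a rescaled example of Brown and Marden [6] shows. Take the Braess network with cost $4x/3$ on $sa$ and $bt$, cost $1$ on $sb$ and $at$, and cost $0$ on $ab$. Add an edge $st$ of cost $3$. Let three quarters of the agents be selfish, and let the rest be perfect altruists, who minimize marginal social cost.

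In one equilibrium the selfish agents take $s$–$a$–$b$–$t$ and the altruists take $st$, for a total cost of $9/4$. Splitting everyone between $s$–$a$–$t$ and $s$–$b$–$t$ costs $5/3$. The ratio $27/20$ is worse than either type can produce alone on any affine network.

**Research goals.** Suppose that we know the composition of the population and the class of cost functions, but nothing about the network.

- What exactly is the worst-case BPoA, and can it still be read off a single edge?
- How does it depend on the distribution of biases, and when do two links capture the worst case?

**Menus and smoothness.** The usual smoothness argument uses one fact about an equilibrium: no agent prefers a route of the optimal flow. A diverse population supplies a second fact: no agent prefers the route of another type. We show that in the worst case a network imposes no further restrictions. Finding the worst network thus becomes a problem of designing an envy-free menu, to which tools from mechanism design apply.

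### 1.1 Paper structure and contribution

Section 2 gives the model. Section 3 proves that every envy-free menu can be implemented by an acyclic network with one source and one target.

Section 4 contains the main result, Theorem 4.2. It characterizes the BPoA of every finite population by a smoothness inequality for *virtual costs*. The biases are arbitrary, and perceived costs need not even be monotone. Theorem 4.4 is the corresponding characterization for games with many sources and targets.

Section 5 treats arbitrary distributions of a bias parameter. We obtain closed formulas for risk-aversion with any cost class, and for pessimism, altruism and toll-sensitivity with the BPR costs $a+bx^d$ used in traffic models. In the latter case $1/\mathrm{BPoA}$ is the $\sup\inf$ of an explicit function. On series-parallel networks it is the $\inf\sup$ of the same function, and two links suffice.

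Section 6 gives the exact BPoA of every distribution of altruism levels under arbitrary convex or semi-convex costs. It can be infinite even when all agents are substantially altruistic.

Appendices A and B contain the proofs for many commodities and for series-parallel networks.

### 1.2 Related Work

For a uniform bias, Bonifaci et al. [4] and Meir and Parkes [15] extend the smoothness bounds of [11, 19]. For diverse biases, the bounds of [15] depend either on a width parameter of the network or on the worst bias present. Sekar et al. [20] consider affine costs whose slopes are misjudged by factors in $[\theta_1,\theta_2]$. They prove the bound $4/(4\theta_1-\theta_2^2)$ whenever its denominator is positive.

The work closest to Section 6 is by Chen and Kempe [9]; see also [8]. They prove a bound of $1/\beta$ for a common altruism level $\beta$ on all networks, and of $1/\mathbb E[\beta]$ for any distribution on parallel links. The abstract of [9] words the first bound for populations whose levels are all *at least* $\beta$. Corollary 6.2 shows that it fails under that reading. Unboundedness was known when a positive share of the agents is entirely selfish, by the Stackelberg construction of Bonifaci et al. [3]; see [5].

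Other sharp results for diverse populations restrict the topology. Ferguson et al. [12] study toll-sensitivity on two links, and note that the extension to richer networks is unknown. Several papers compare a biased equilibrium with another equilibrium rather than with the optimum [5, 6, 10, 13, 14, 18]. Among these, Kleer and Schäfer [14] give tight bounds on series-parallel networks in terms of the revenue-like statistic that reappears in Corollary 5.5. Benita et al. [1] exhibit a different dependence on topology, caused by restrictions on free-flow times.

Obtaining smoothness bounds by duality follows Nadav and Roughgarden [17] and Bilò [2]. Our virtual costs have the form of the virtual values of Cai et al. [7]. Lemma 5.1 adapts the familiar decomposition of single-parameter mechanisms into posted prices [16].

## 2 Preliminaries

### 2.1 Routing games with biases

Let $\Theta$ be a set of types, either finite or a real interval. A *resource* $\mathbf c=(c,(\hat c^\theta)_{\theta\in\Theta})$ consists of a true cost $c$ and a perceived cost $\hat c^\theta$ for each type. All are continuous maps $\mathbb R_+\to\mathbb R_+$, and $c$ is nondecreasing.

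A *model* $\mathcal R$ is a nonempty set of resources that is closed under changes of units. That is, if $\mathbf c\in\mathcal R$, then $x\mapsto\omega\,\mathbf c(\kappa x)$ is in $\mathcal R$ for all $\omega\ge0$ and $\kappa>0$. A *population* is a probability distribution $P$ on $\Theta$.

A *symmetric game* is a finite directed multigraph with a source $s$, a target $t$, and a resource $\mathbf c_e\in\mathcal R$ on every edge. A *flow* $f$ is a joint distribution of a type and a simple $s$–$t$ path, with type marginal $P$. The load $f_e$ is the probability that the path contains $e$. The social cost is
$$SC(f)=\sum_e c_e(f_e)f_e .$$
A flow is an *equilibrium* if almost every agent, of type $\theta$ say, uses a path $p$ that minimizes $\sum_{e\in p}\hat c^\theta_e(f_e)$.

**Biased price of anarchy.** $\mathrm{BPoA}(\mathcal R,P)$ is the least $\rho\ge1$ such that $SC(f)\le\rho\, SC(g)$ for every symmetric game, every equilibrium $f$ and every flow $g$. It is $\infty$ if there is no such $\rho$.

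We write $\mathrm{BPoA}_{\rm SP}$ for the same quantity over series-parallel networks. These are the networks built from single edges by series and parallel composition.

### 2.2 Specific biases

We use the examples collected in [15].

- *Altruism* and *toll-sensitivity*: $\hat c^\beta(x)=c(x)+\beta xc'(x)$.
- *Pessimism*: $\hat c^\alpha(x)=c(\alpha x)$.
- *Risk-aversion*: $\hat c^\gamma=c+\gamma v$, where $v$ is the variance of the delay. We normalize the bound on the variance-to-mean ratio so that $0\le v\le c$.

## 3 From Menus to Networks

A menu records how much of each resource the agents consume, without any graph.

**Definition 3.1.** A *menu* for $P$ consists of:

- a division of the population into groups, $P=\sum_{i=1}^m r_iP_i$ with $r_i>0$;
- finitely many resources $(\mathbf c_j)_{j\in J}$ from $\mathcal R$;
- bundles $u^0,u^1,\dots,u^m\in\mathbb R_+^J$ whose loads $x_j=\sum_{i\ge1}r_iu^i_j$ are positive.

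The menu is *envy-free* if for all $i\ge1$, all $k\ge0$ and $P_i$-almost all $\theta$,
$$\sum_j \hat c_j^\theta(x_j)u^i_j\le\sum_j \hat c_j^\theta(x_j)u^k_j. \tag{1}$$
Its *cost* is $S=\sum_jc_j(x_j)x_j$, and its *benchmark* is $O=\sum_jc_j(u^0_j)u^0_j$.

Group $i$ takes bundle $u^i$. The extra bundle $u^0$ plays the part of the optimal flow.

**Theorem 3.2 (Realization theorem).** *For every envy-free menu and every $\epsilon>0$, there is a symmetric game on an acyclic network, with an equilibrium $f$ and a flow $g$, such that $SC(f)\ge S$ and $SC(g)\le O+\epsilon$. Hence $S\le\rho\,O$ whenever $\mathrm{BPoA}(\mathcal R,P)\le\rho<\infty$.*

The difficulty is that routes which share an edge can be spliced, and a spliced route may be a shortcut. We let the routes meet in a grid, where the consumption of a path depends only on its endpoints.

Fix integers $K\ge1$ and $W>3K$. The *grid* has vertex set $\{0,\dots,W+K\}^J$ and an edge of *kind* $j$ from $v$ to $v+\mathbf 1_j$, where $\mathbf 1_j$ is the $j$th unit vector. Let
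$$Q=\{0,\dots,W-1\}^J,\qquad Q'=\{K,\dots,W-K-1\}^J.$$
For each $k\in\{0,\dots,K\}^J$, fix a grid path from $0$ to $k$. Let $\pi(k,n)$ be its translate by $n\in Q$. Call an edge *full* if its tail lies in $\{K,\dots,W-1\}^J$.

**Observation 3.3.** *An edge of kind $j$ lies on at most $k_j$ of the paths $\pi(k,n)$, $n\in Q$, and on exactly $k_j$ of them if it is full. If $n\in Q'$, all edges of $\pi(k,n)$ are full.*

Indeed, each of the $k_j$ steps of kind $j$, with tail $v'$ say, is carried onto the edge with tail $v$ by the single translation $n=v-v'$.

*Proof of Theorem 3.2.* Take a large integer $N$. For $i\ge1$, put $k^i=\lfloor Nu^i\rfloor$ and $h^i=Nu^i-k^i$. Put $k^0=\lceil Nu^0\rceil$ and $h^0=0$. We may assume that $\bar k_j=\sum_{i\ge1}r_ik^i_j>0$ for all $j$. Let $K$ be the largest entry of the vectors $k^i$, and choose integers $W>3K$ and $T\ge1$.

*The network.* Every edge has a kind and a length, and grid edges have length $1$. For $z\in\mathbb R_+^J$, a *$z$-link* is a new path with one edge of each kind $j$, of length $z_j$.

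Layers $1,\dots,T$ are copies of the grid. Layer $T+1$ is a copy of $Q$ with no edges. For every $n\in Q$, add:

- an $n$-link from $s$ to vertex $n$ of layer $1$;
- for each $0\le i\le m$ and $\ell\le T$, an $h^i$-link from vertex $n+k^i$ of layer $\ell$ to vertex $n$ of layer $\ell+1$;
- a $(W\mathbf 1-n)$-link from vertex $n$ of layer $T+1$ to $t$, where $\mathbf 1$ is the all-ones vector.

This network is acyclic. Consider an $s$–$t$ path that enters layer $\ell$ at $n_\ell$ and leaves it by a link of index $i_\ell$. Its vector of total lengths, by kind, is
$$n_1+\sum_{\ell=1}^T\big(n_{\ell+1}+k^{i_\ell}-n_\ell+h^{i_\ell}\big)+W\mathbf 1-n_{T+1}\ \ge\ W\mathbf 1+N\sum_{\ell=1}^Tu^{i_\ell}. \tag{2}$$
Equality holds if every $i_\ell\ge1$.

*The equilibrium.* Route $(i,n)$ enters every layer at $n$. In each layer $\ell\le T$ it follows $\pi(k^i,n)$ and then the link of index $i$. Let $f$ spread group $i$ uniformly over the routes $(i,n)$, $n\in Q$.

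To an edge $e$ of kind $j$, length $\omega>0$ and load $f_e>0$, assign the resource
$$x\mapsto \frac{\omega}{NT}\,\mathbf c_j\Big(\frac{x_j}{f_e}\,x\Big).$$
Give edges of length zero the zero resource, and delete the remaining edges.

Under $f$, type $\theta$ perceives a path with length vector $z$ as costing $\frac1{NT}\sum_j\hat c_j^\theta(x_j)z_j$. The routes of group $i$ have length vector $W\mathbf 1+NTu^i$. By (1) and (2), they are shortest paths for that group. Thus $f$ is an equilibrium, and
$$SC(f)=\sum_j\Big(x_j+\frac W{NT}\Big)c_j(x_j)\ge S.$$

*The benchmark.* Let $g$ be uniform over the routes $(0,n)$, $n\in Q'$, and put $\chi=|Q|/|Q'|$. By Observation 3.3, a grid edge of kind $j$ used by $g$ has $f_e=\bar k_j/|Q|$ and $g_e\le k^0_j/|Q'|$. On the first and last links of these routes, $g_e=\chi f_e$. Their other links have length zero. So $g$ uses no deleted edge, and
$$SC(g)\le\sum_j\Big[\frac{k^0_j}{N}\,c_j\Big(\chi\,\frac{x_jk^0_j}{\bar k_j}\Big)+\frac{W}{NT}\,c_j(\chi x_j)\Big].$$
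Let $T\to\infty$, then $W\to\infty$, and then $N\to\infty$. Since $\chi\to1$, $k_j^0/N\to u^0_j$ and $\bar k_j/N\to x_j$, the right side tends to $O$. ∎

## 4 Smoothness for Diverse Populations

Let $\Theta=\{1,\dots,m\}$, with shares $r_i>0$. View each $\hat c^i$ as a function of the resource and the load. We assume that none of these functions is identically zero, and that no two are proportional. Proportional types have the same best responses and can be merged.

Given weights $w_{ik}\ge0$ for $1\le i\le m$ and $0\le k\le m$, with $w_{ii}=0$, define the *virtual cost* of type $i$ and its population average:
$$\tilde c^{\,i}=\frac1{r_i}\Big(\sum_{k=0}^m w_{ik}\hat c^i-\sum_{k=1}^m w_{ki}\hat c^k\Big),\qquad \bar c=\sum_{i}r_i\tilde c^{\,i}=\sum_i w_{i0}\hat c^i .$$

**Definition 4.1.** $\mathcal R$ is *$\rho$-smooth for $r$* if there are weights $w$ such that, for all resources in $\mathcal R$, all types $i$ and all $x,y\ge0$,
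$$c(x)x+\bar c(x)\,y-\tilde c^{\,i}(x)\,x\le\rho\,c(y)y. \tag{3}$$

**Theorem 4.2 (Characterization theorem).** *For every $\rho\ge1$, we have $\mathrm{BPoA}(\mathcal R,r)\le\rho$ if and only if $\mathcal R$ is $\rho$-smooth for $r$.*

Thus every bound that holds on all networks has a proof that looks at one edge at a time and uses $m^2$ numbers.

We first restate (3). For $z\in\mathbb R_+^{m+1}$, let $x=\sum_{i\ge1}r_iz_i$ and consider
$$c(x)x-\rho\,c(z_0)z_0+\sum_{i,k}w_{ik}\,\hat c^i(x)(z_k-z_i)\le0. \tag{4}$$
The double sum equals $\bar c(x)z_0-\sum_ir_iz_i\tilde c^{\,i}(x)$. Hence (3) is the case of (4) in which $z_0=y$ and type $i$ carries the whole load. Conversely, (4) is the average of (3) over $i$ with weights $r_iz_i/x$, or with any weights if $x=0$. The two conditions are therefore equivalent.

### 4.1 Upper bound

Let $f$ be an equilibrium, let $f^i_e$ be the load of type $i$ on $e$, and let $g$ be any flow. Apply (4) to each edge, with $z_i=f^i_e/r_i$ and $z_0=g_e$, and sum over the edges.

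Each of $g,f^1/r_1,\dots,f^m/r_m$ is a distribution over $s$–$t$ paths, and $f^i/r_i$ uses only paths that are shortest for type $i$. So the sum multiplying each $w_{ik}$ is nonnegative, and $SC(f)\le\rho\,SC(g)$.

### 4.2 Lower bound

Suppose that $\mathrm{BPoA}(\mathcal R,r)\le\rho$. For every resource and every $z$ with $x>0$, form the vector
$$\Big(c(x)x-\rho\,c(z_0)z_0,\ \ \big(\hat c^i(x)(z_k-z_i)\big)_{k\ne i}\Big).$$
The finite sums of these vectors form a convex cone $\mathcal K$, because $\mathcal R$ is closed under scaling.

Each such sum describes a menu whose groups are the types. Its first coordinate is $S-\rho O$, and its other coordinates are the slacks in (1). By Theorem 3.2, no point of $\mathcal K$ has all coordinates positive.

Separating $\mathcal K$ from the open positive orthant gives a nonzero vector $(w_*,w)\ge0$ whose inner product with every point of $\mathcal K$ is at most zero. If $w_*>0$, dividing by $w_*$ gives (4) for $x>0$, and continuity gives it for $x=0$.

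To exclude $w_*=0$, it suffices to find a menu in which all slacks are positive. Choose finitely many resources $\mathbf c_j$ and loads $x_j>0$ so that the vectors $v^i=(\hat c^i_j(x_j))_j$ are nonzero and pairwise nonproportional. Put
$$u^0=2\cdot\mathbf 1,\qquad u^i=2\cdot\mathbf 1-v^i/\|v^i\|_2 .$$
Change the unit of load of each $\mathbf c_j$ so that $\sum_ir_iu^i_j$ corresponds to $x_j$. Type $i$ then perceives bundle $u^k$ as costing $\langle v^i,u^k\rangle$. By Cauchy–Schwarz, this is uniquely minimized at $k=i$. This completes the proof of Theorem 4.2. ∎

### 4.3 Implications

Meir and Parkes [15] call a resource *$(\lambda,\mu)$-biased-smooth*, where $\mu<1$, if
$$c(x)x+\hat c(x)(y-x)\le\lambda c(y)y+\mu c(x)x\quad\text{for all }x,y\ge0.$$

**Corollary 4.3.** *For a uniform bias, in any model with a nonzero true cost, the best bound $\lambda/(1-\mu)$ given by biased smoothness is exactly the BPoA.*

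*Proof.* For $m=1$ we have $\tilde c^{\,1}=\bar c=w_{10}\hat c$. Taking $y=0$ in (3) shows that $w_{10}>0$. Then (3) is biased smoothness with $\lambda=\rho/w_{10}$ and $\mu=1-1/w_{10}$. ∎

For polynomials of degree at most $d$ with nonnegative coefficients, under altruism or pessimism, it suffices to check (3) on monomials at $x=1$. Maximizing over $y$ then turns Theorem 4.2 into a convex program with $O(m^2)$ variables and $O(md)$ constraints besides nonnegativity.

The method also handles asymmetric games, in which each of finitely many commodities has its own source, target, demand and type. Let $\mathrm{BPoA}^*(\mathcal R)$ be the worst case over all such games.

**Theorem 4.4.** *For every $\rho\ge1$, we have $\mathrm{BPoA}^*(\mathcal R)\le\rho$ if and only if there are $w_1,\dots,w_m\ge0$ such that, for all resources, all types $i,k$ and all $x,y\ge0$,*
$$c(x)x+w_k\hat c^k(x)\,y-w_i\hat c^i(x)\,x\le\rho\,c(y)y. \tag{5}$$

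The proof is in Appendix A. The cases $i=k$ say that each type is biased-smooth. The whole effect of diversity lies in the cases $i\ne k$.

**Example 4.5.** Take affine costs, with type 1 selfish and type 2 perfectly altruistic. Constant costs force $1\le w_i\le\rho$. The cost $c(x)=x$, with $i=1$ and $k=2$, forces $w_2^2\le\rho(w_1-1)$. Hence $\rho(\rho-1)\ge1$. When equality holds, $w=(\rho,1)$ satisfies (5). So $\mathrm{BPoA}^*=(1+\sqrt5)/2$.

## 5 Bounds for Specific Biases

We now allow any distribution $P$ on $[0,\infty)$. We consider biases of the form $\hat c^\theta=a+\theta b$, where $a$ and $b$ are nonnegative functions.

### 5.1 Thresholds

Let
$$\Gamma=\{(\tau,q):\ \tau>0,\ \ P[\theta<\tau]\le q\le P[\theta\le\tau]\}$$
be the graph of the distribution function, with its jumps filled in. Offered a choice between paying $\theta$ and paying $\tau$, a share $q$ of the agents may choose the former.

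A *profile* consists of numbers $a_*,b_*\ge0$ and finitely many points $(\tau_l,q_l)\in\Gamma$ with weights $\nu_l>0$. It defines
$$V(\theta)=a_*+\theta b_*+\sum_l\nu_l\min\{\theta,\tau_l\},$$
$$A=a_*+\sum_l\nu_l\tau_l(1-q_l),\qquad B=b_*+\sum_l\nu_lq_l .$$
Profiles can be added and scaled.

**Lemma 5.1.**

*(a) Suppose that $P$ has no atom at $0$. For every equilibrium $f$ there is a profile with $A=\sum_ea_e(f_e)f_e$ and $B=\sum_eb_e(f_e)f_e$, such that $V(\theta)$ is the shortest-path cost under the edge weights $a_e(f_e)+\theta b_e(f_e)$, for all $\theta\ge0$.*

*(b) For every profile there are groups $P=\sum_ir_iP_i$ and pairs $(a^i,b^i)\ge0$ with $\sum_ir_i(a^i,b^i)=(A,B)$, such that $a^i+\theta b^i\ge V(\theta)$ for all $\theta\ge0$, with equality $P_i$-almost surely.*

*Proof.* (a) The shortest-path cost is a nonnegative, nondecreasing, concave, piecewise linear function of $\theta$. It therefore has the stated form, with breakpoints $\tau_l$ at which the slope drops by $\nu_l$.

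Suppose that an agent of type $\theta>0$ uses a path with totals $(a_p,b_p)$. Then $b_p$ is a supergradient of $V$ at $\theta$. So $b_p=b_*+\sum_l\nu_lz_l$, where $z_l\in[0,1]$ equals $1$ if $\theta<\tau_l$ and $0$ if $\theta>\tau_l$. It follows that
$$a_p=V(\theta)-\theta b_p=a_*+\sum_l\nu_l\tau_l(1-z_l).$$
Let $q_l$ be the average of $z_l$ over the agents.

(b) Rank the agents by increasing type, with ranks uniform in $(0,1)$. Give everyone $(a_*,b_*)$. For each $l$, add $(0,\nu_l)$ for agents of rank below $q_l$, and $(\nu_l\tau_l,0)$ for the others. The former have $\theta\le\tau_l$ and the latter have $\theta\ge\tau_l$, so each receives her cheaper option. The groups are the intervals of ranks cut out by the $q_l$. ∎

### 5.2 Costs with two components

Let $\mathcal A$ and $\mathcal B$ be classes of true cost functions, each closed under changes of units and containing a nonzero function. Consider the model with
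$$c=a+b,\qquad \hat c^\theta=a+\theta b,\qquad a\in\mathcal A,\ b\in\mathcal B.$$
For $\lambda\ge0$, let $\mu_{\mathcal A}(\lambda)$ be the least $\mu\ge0$ such that
$$\lambda\,a(x)y\le a(y)y+\mu\,a(x)x\quad\text{for all }a\in\mathcal A\text{ and }x,y\ge0, \tag{6}$$
or $\infty$ if there is none. Define $\mu_{\mathcal B}$ likewise. When both values are finite, put
$$H(\lambda,\eta;\tau,q)=\frac{\min\{\lambda\tau,\eta\}-\mu_{\mathcal A}(\lambda)\,\tau(1-q)-\mu_{\mathcal B}(\eta)\,q}{\tau(1-q)+q}.$$

**Theorem 5.2.** *For every population on $(0,\infty)$,*
$$\frac1{\mathrm{BPoA}}=\sup_{\lambda,\eta}\ \inf_{(\tau,q)\in\Gamma}H(\lambda,\eta;\tau,q).$$

*Proof.* *Upper bound on the BPoA.* Suppose that $H\ge\xi>0$ on $\Gamma$, so that $\lambda>0$. Abbreviate the two values of $\mu$ by $\mu_a$ and $\mu_b$. On $\Gamma$ we have $\lambda\ge(\mu_a+\xi)(1-q)$ and $\eta\ge(\mu_b+\xi)q$. Letting $q\to0$ and $q\to1$ gives $\lambda-\mu_a\ge\xi$ and $\eta-\mu_b\ge\xi$.

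By (6), every resource satisfies
$$c(y)y\ge\big(\lambda a(x)+\eta b(x)\big)y-\big(\mu_aa(x)+\mu_bb(x)\big)x. \tag{7}$$
Sum this over the edges with $x=f_e$ and $y=g_e$, and use the profile of the equilibrium $f$:
$$\begin{aligned}
SC(g)&\ge\lambda V(\eta/\lambda)-\mu_aA-\mu_bB\\
&=a_*(\lambda-\mu_a)+b_*(\eta-\mu_b)+\sum_l\nu_l\big(\tau_l(1-q_l)+q_l\big)H(\lambda,\eta;\tau_l,q_l)\\
&\ge\xi(A+B)=\xi\,SC(f).
\end{aligned}$$

*Lower bound.* Since $H(0,0;\tau,q)=0$, we may assume that $\xi=1/\mathrm{BPoA}>0$. Let $\mathcal K\subseteq\mathbb R^5$ be the convex cone generated by two families:

- *supply vectors* $(a(x)x,\,0,\,a(x)y,\,0,\,a(y)y)$ and $(0,\,b(x)x,\,0,\,b(x)y,\,b(y)y)$, for $a\in\mathcal A$, $b\in\mathcal B$, $x>0$ and $y\ge0$;
- *demand vectors* $-(A,\,B,\,a^0,\,b^0,\,\xi(A+B))$, for every profile and every pair $(a^0,b^0)\ge0$ with $a^0+\theta b^0\ge V(\theta)$ for all $\theta\ge0$.

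We claim that $(0,0,0,0,\zeta)\in\mathcal K$ implies $\zeta\ge0$. Such a point is the sum of one demand vector and finitely many supply vectors, with arguments $(x_j,y_j)$. If there are no supply vectors, then $\zeta=0$.

Otherwise, take the groups of Lemma 5.1(b), and one resource for each supply vector. Set $u^i_j=x_ja^i/A$ for resources from $\mathcal A$, and $u^i_j=x_jb^i/B$ for resources from $\mathcal B$, reading $0/0$ as $1$. Set $u^0_j=y_j$.

The loads are $x_j$, and type $\theta$ perceives bundle $u^k$ as costing $a^k+\theta b^k$. The menu is therefore envy-free, with $S=A+B$. Theorem 3.2 gives $\zeta=O-\xi S\ge0$, proving the claim.

Next, $\mathcal K$ projects onto all of $\mathbb R^4$ in its first four coordinates. Indeed, the projection contains $(1,0,0,0)$, $(1,0,2,0)$ and $-(1,0,1,0)$, together with the analogous vectors for $\mathcal B$.

Consequently $p(z)=\inf\{\zeta:(z,\zeta)\in\mathcal K\}$ is a finite sublinear function on $\mathbb R^4$. It dominates some linear function $-\mu_az_1-\mu_bz_2+\lambda z_3+\eta z_4$. We test this on the generators of $\mathcal K$:

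- The demand vectors of the zero profile give $\lambda,\eta\ge0$.
- The supply vectors give $\mu_a\ge\mu_{\mathcal A}(\lambda)$ and $\mu_b\ge\mu_{\mathcal B}(\eta)$.
- A profile with one threshold $(\tau,q)$, with $(a^0,b^0)$ equal to $(\tau,0)$ and to $(0,1)$, then gives $H(\lambda,\eta;\tau,q)\ge\xi$. ∎

**Risk-aversion.** Theorem 5.2 also gives the exact BPoA for any distribution of risk-aversion and any class $\mathcal C$ of true costs closed under changes of units. Take $\mathcal A=\mathcal B=\mathcal C$ and $\theta=1+\gamma$.

The lower bound uses only resources with $v=0$ or $v=c$. For the upper bound, put $a=c-v$ and $b=v$. Then (7) is the average of the inequalities (6) for $c$ at $\lambda$ and at $\eta$, with weights $a(x)/c(x)$ and $b(x)/c(x)$. It is trivial if $c(x)=0$.

### 5.3 BPR costs and the role of topology

Let $\mathcal A$ be the constants and $\mathcal B$ the nonnegative multiples of $x^d$, where $d>0$. Altruism and toll-sensitivity correspond to $\theta=1+d\beta$, and pessimism to $\theta=\alpha^d$. Put
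$$\mu_d(\eta)=d\Big(\frac{\eta}{d+1}\Big)^{1+1/d},\qquad H_d(\eta;\tau,q)=\frac{\min\{\tau,\eta\}-\mu_d(\eta)\,q}{\tau(1-q)+q}.$$

**Theorem 5.3.** *For BPR costs of degree $d$ and every population on $(0,\infty)$,*
$$\frac1{\mathrm{BPoA}}=\sup_{\eta\ge0}\ \inf_{\Gamma}H_d,\qquad\qquad \frac1{\mathrm{BPoA}_{\rm SP}}=\inf_{\Gamma}\ \sup_{\eta\ge0}H_d .$$
*The second value is approached by networks of two parallel links.*

So Pigou's network is the worst case for a population precisely when $H_d$ has no minimax gap.

The first formula follows from Theorem 5.2. Here $\mu_{\mathcal B}=\mu_d$, while $\mu_{\mathcal A}(\lambda)$ is $0$ for $\lambda\le1$ and infinite otherwise, so $\lambda=1$ is optimal. The second formula is proved in Appendix B.

**Example 5.4.** Return to the population of the introduction: $d=1$, with shares $3/4$ at $\theta=1$ and $1/4$ at $\theta=2$. For $\eta\in[1,2]$, the infimum over $\Gamma$ is attained at a corner and equals
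$$\min\Big\{1-\tfrac3{16}\eta^2,\ \ \tfrac45\big(\eta-\tfrac3{16}\eta^2\big),\ \ \eta-\tfrac14\eta^2\Big\}.$$
The infimum is concave in $\eta$, and it peaks at $\eta=\frac43(\sqrt{79}-8)$. Hence $\mathrm{BPoA}\approx1.357$, whereas $\mathrm{BPoA}_{\rm SP}=16/13\approx1.231$.

The order of magnitude is set by $R=\sup_\Gamma\tau(1-q)$. This is the revenue of a monopolist who posts one price to buyers with values drawn from $P$. It is at most $\mathbb E[\theta]$, and it can be finite when the mean is not.

**Corollary 5.5.** *If $\theta\ge1$ almost surely, then*
$$\frac{R}{\mathrm e\,(d+1)}\le\mathrm{BPoA}_{\rm SP}\le\mathrm{BPoA}\le\frac{1+R}{1-\mu_d(1)} .$$

*Proof.* For the upper bound take $\eta=1$, and note that $q=0$ when $\tau<1$.

For the lower bound, take $(\tau,q)\in\Gamma$ with $q<1$. Choose $(\tau',q')\in\Gamma$ with $1-q'=(1-q)/(d+1)$, so that $\tau'\ge\tau$. Two links with costs $\tau'$ and $(x/q')^d$ have an equilibrium of cost at least $\tau'(1-q')$. Sending everyone on the second link costs $q'^{-d}\le(1+1/d)^d\le\mathrm e$. ∎

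## 6 Altruism with Arbitrary Costs

Let $c$ range over all continuously differentiable true costs for which $xc(x)$ is convex, and let $\hat c^\beta=c+\beta xc'$. Let $P$ be a population on $[0,1]$, with distribution function $F$ and largest support point $\beta_{\max}$. Define
$$D(\eta)=\sup_{0<\tau<\eta}\ \frac{F(\tau)}{1-F(\tau)}\cdot\frac{\eta-\tau}{\tau}\ \in[0,\infty].$$

**Theorem 6.1.** *For every such population,*
$$\frac1{\mathrm{BPoA}}=\sup_{0<\eta\le\beta_{\max}}\Big[\eta-\max\Big\{D(\eta),\ 1-\frac{\eta}{\beta_{\max}}\Big\}\Big]_+ ,$$
*where an empty supremum is $0$. The value is the same if costs are required to be convex.*

A population with a common level $\eta$ guarantees efficiency $\eta$. The two penalties account for the agents below and above that level.

*Proof.* Use profiles with $a=c$ and $b=xc'$. Fix $\xi\in(0,1]$, and associate with each profile the concave function
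$$\Phi(\eta)=V(\eta)-\eta B-(1-\eta+\xi)A,\qquad\eta\in[0,1].$$

*Step 1: for a given $\eta$, all profiles satisfy $\Phi(\eta)\ge0$ if and only if*
$$0<\eta\le\beta_{\max}\quad\text{and}\quad\max\{D(\eta),\,1-\eta/\beta_{\max}\}\le\eta-\xi. \tag{8}$$
By linearity, it suffices to examine the terms of a profile separately. The term $b_*$ contributes zero. The term $a_*$ gives the condition $\eta\ge\xi$. A threshold gives
$$\min\{\eta,\tau\}-\eta q\ge(1-\eta+\xi)\tau(1-q).$$

For $\tau<\eta$, this reads $(\eta-\tau)q\le(\eta-\xi)\tau(1-q)$. It holds at all such points exactly when $D(\eta)\le\eta-\xi$, which also forces $\eta\le\beta_{\max}$.

For $\tau\ge\eta$, it says that $q=1$ or $1-\eta/\tau\le\eta-\xi$. The supremum of $\tau$ over points of $\Gamma$ with $q<1$ is $\beta_{\max}$. Together with $\eta\ge\xi$, this gives the rest of (8).

*Step 2: condition (8) implies $\mathrm{BPoA}\le1/\xi$.* Convexity of $xc(x)$ and monotonicity of $c$ give, respectively,
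$$c(y)y\ge\big(c(x)+xc'(x)\big)y-x^2c'(x),\qquad c(y)y\ge c(x)y-c(x)x .$$
Average these with weights $\eta$ and $1-\eta$, and sum over the edges with $x=f_e$ and $y=g_e$. Since $D(\eta)<\infty$, there is no atom at $0$, and Lemma 5.1(a) applies to the equilibrium $f$. By Step 1,
$$SC(g)\ge V(\eta)-\eta B-(1-\eta)A\ge\xi A=\xi\,SC(f).$$

*Step 3: if $\mathrm{BPoA}\le1/\xi$ for convex costs, then every profile has $\max\Phi\ge0$.* If $A=0$, then $\Phi(0)\ge0$. Otherwise let
$$z=\max_{\eta\in[0,1]}\big[V(\eta)-\eta B-(1-\eta)A\big]_+ .$$
Take the groups and pairs $(a^i,b^i)$ of Lemma 5.1(b). Fix $\delta>0$ and a large $M$, and put
$$y_i=r_i\Big(1-\frac{a^i}{b^i+M}\Big),\qquad L_i(x)=\frac{(b^i+M)(x-y_i)}{r_i}.$$
Let $c_i(x)=\delta+L_i(x)$ for $x\ge y_i$, and $c_i(x)=\delta\exp(L_i(x)/\delta)$ for $x<y_i$. This cost is convex, increasing and continuously differentiable, and
$$c_i(r_i)=a^i+\delta,\qquad r_ic_i'(r_i)=b^i+M,\qquad c_i(y_i)=\delta .$$

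Form a menu from $c_1,\dots,c_m$ and the constant cost $1$. Bundle $u^i$ contains one unit of $c_i$ and $\delta$ units of the constant. Bundle $u^0$ contains $y_i$ units of each $c_i$ and $z+2\delta$ units of the constant.

The load on $c_i$ is $r_i$, so type $\beta$ perceives $u^i$ as costing $a^i+\beta b^i+\beta M+2\delta$. For large $M$ we have $\sum_iy_i(a^i+\delta)\ge A$. Also $\sum_iy_i(b^i+M)=B+M-A$. So type $\beta$ perceives $u^0$ as costing at least
$$A+\beta(B+M-A)+z+2\delta\ \ge\ V(\beta)+\beta M+2\delta .$$

The menu is thus envy-free, with $S\ge A$ and $O\le z+3\delta$. Theorem 3.2 gives $z\ge\xi A>0$ as $\delta\to0$. Hence $\max\Phi\ge0$.

*Step 4: one $\eta$ serves all profiles.* The functions $\Phi$ are continuous and concave, and they are closed under convex combinations. Under the hypothesis of Step 3, the minimax theorem therefore gives, for any finitely many of them, a point at which all are nonnegative. By compactness of $[0,1]$, one point serves all of them, and it satisfies (8) by Step 1.

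Thus, for either cost class, $\mathrm{BPoA}\le1/\xi$ holds exactly when some $\eta$ satisfies (8). ∎

**Corollary 6.2.**

1. *Over populations supported in $[\beta,1]$, the supremum of the BPoA is $1/(2\beta-1)$ if $\beta>1/2$, and infinite otherwise.*
2. *Let a share $p\in(0,1)$ have level $\beta\in(0,1/2)$, and let the rest have level $1$. The BPoA is finite if and only if $p<\beta/(1-\beta)$.*
3. *The uniform distribution on $[0,1]$ has infinite BPoA.*

*Proof.* A population with share $p$ at $\beta>0$ and the rest at $1$ has
$$D(\eta)=\frac p{1-p}\cdot\frac{(\eta-\beta)_+}{\beta}.$$
For (1) we may assume $\beta>0$. The choice $\eta=\beta$ always gives a value of at least $2\beta-1$. For the two-level population, the supremum tends to $(2\beta-1)_+$ as $p\to1$.

For (2), a positive value means that $\eta>1/2$ and $D(\eta)<\eta$. Since $D(\eta)/\eta$ is continuous and nondecreasing, such an $\eta$ exists exactly when $D(1/2)<1/2$. This rearranges to the stated condition.

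For (3), $D(\eta)=\eta$. ∎

For instance, agents of level $1/3$ guarantee a ratio of $3$, and agents of level $1$ route optimally. An equal mixture of the two guarantees $3/2$ on parallel links [9], but no finite ratio on general networks.

## 7 Conclusion and Future Work

One half of the classical theory of selfish routing survives diversity: the worst case is still determined by an inequality about a single edge. The other half, that two links attain it, does not. For BPR costs the difference is exactly a minimax gap.

The networks of Theorem 3.2 are large. It remains open how quickly the worst case is approached as the size or the serial-parallel width of the network grows. For general polynomial costs we have a convex program, but no closed formula. Finally, the construction rescales loads freely, which is impossible in atomic games, so the question of Meir and Parkes about diverse atomic populations is not addressed here.

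## A Asymmetric Games

*Proof of Theorem 4.4.* Suppose that (5) holds. On each edge, take $x=f_e$ and $y=g_e$. Average (5) over $i$ with weights $f^i_e/f_e$, and over $k$ with weights $g^k_e/g_e$, using any weights when a load is zero. Summing over the edges gives
$$SC(f)+\sum_iw_i\sum_e\hat c^i_e(f_e)(g^i_e-f^i_e)\le\rho\,SC(g).$$
Each inner sum is nonnegative when $f$ is an equilibrium.

Conversely, suppose that no weights satisfy (5). For every resource, all types $i,k$, and all $x>0$ and $y\ge0$, form the vector
$$\big(c(x)x-\rho\,c(y)y,\ \ \hat c^k(x)y\,\mathbf 1_k-\hat c^i(x)x\,\mathbf 1_i\big)\in\mathbb R^{1+m}.$$
Terms with $i=k$ and $y=2x$ yield a sum whose last $m$ coordinates are positive. The separation argument of Section 4.2 therefore shows that some finite sum has all its coordinates positive.

Index its terms by $j\in J$, with data $(\mathbf c_j,i_j,k_j,x_j,y_j)$. By continuity we may take all $x_j,y_j$ rational, and by a change of units we may take them integral. Let $K$ be the largest of them.

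Put $u^i_j=x_j$ if $i_j=i$, and $v^i_j=y_j$ if $k_j=i$, with all other entries zero. Positivity of the last $m$ coordinates says that
$$\sum_j\hat c^i_j(x_j)u^i_j<\sum_j\hat c^i_j(x_j)v^i_j\quad\text{for every }i. \tag{9}$$

Take one grid. For each type $i$ and each $n\in Q$, create a commodity of type $i$ with demand $1$ and source $n$. Its target is a new vertex, joined by zero-cost edges from $n+u^i$ and from $n+v^i$. Let $f$ route it along $\pi(u^i,n)$.

Give each loaded edge $e$ of kind $j$ the resource $x\mapsto\mathbf c_j(x_jx/f_e)$, and delete the other grid edges. Every path of commodity $(i,n)$ has length vector $u^i$ or $v^i$. By (9), $f$ is an equilibrium.

Let $g$ move every commodity with $n\in Q'$ to $\pi(v^i,n)$, and leave the others in place. The new paths use only full edges. These have $f_e=x_j>0$, so they were not deleted.

If an edge has its tail in $\{2K,\dots,W-K-1\}^J$, every translate through it has $n\in Q'$. Such an edge of kind $j$ has $f_e=x_j$ and $g_e=y_j$. The remaining $O(W^{|J|-1})$ edges have $1\le f_e\le x_j$ and $g_e\le x_j+y_j$, so their costs are bounded independently of $W$. Hence
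$$SC(f)-\rho\,SC(g)=W^{|J|}\sum_j\big(c_j(x_j)x_j-\rho\,c_j(y_j)y_j\big)+O(W^{|J|-1}),$$
which is positive for large $W$. ∎

## B Series-parallel Networks

We prove the second formula of Theorem 5.3. Let $\psi(x,y)=y^{d+1}/x^d$, with $\psi(0,0)=0$ and $\psi(0,y)=\infty$ for $y>0$. Direct computation gives
$$\psi(x,y)=\sup_{\eta\ge0}\big(\eta y-\mu_d(\eta)x\big)=d(d+1)\int_0^\infty(y-\kappa x)_+\,\kappa^{d-1}\,d\kappa. \tag{10}$$
In particular, for $y\in[0,1]$ and every $\eta\ge0$,
$$\tau(1-y)+\psi(q,y)\ge\min\{\tau,\eta\}-\mu_d(\eta)q. \tag{11}$$
Taking $y=q$ shows that $H_d\le1$.

**Lower bound.** Let $(\tau,q)\in\Gamma$. If $q=0$, then $\sup_\eta H_d=1$ and there is nothing to prove.

Otherwise take two links with costs $\tau$ and $(x/q)^d$. Placing the share $q$ with the lowest types on the second link gives an equilibrium of cost $\tau(1-q)+q$. A flow with load $y$ on that link costs the left side of (11). Equality holds in (11) for
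$$y=\min\big\{1,\ q\,(\tau/(d+1))^{1/d}\big\},\qquad\eta=(d+1)(y/q)^d.$$
So $1/\mathrm{BPoA}_{\rm SP}\le\sup_\eta H_d(\eta;\tau,q)$.

**Upper bound.** Fix an equilibrium $f$ and a flow $g$. Let $a_e$ and $b_e$ be the values of the two cost components at load $f_e$. Then
$$SC(g)\ge\sum_ea_eg_e+\sum_{e:\,b_e>0}b_e\,\psi(f_e,g_e). \tag{12}$$

Consider a subnetwork $G'$ in the series-parallel decomposition. Let $C\subseteq\mathbb R^2_+$ be the convex hull of the totals $(a_p,b_p)$ of the paths between its terminals. The *frontier* of $C$ is the polygonal curve of its coordinatewise minimal points, ordered by increasing first coordinate.

A *chain* of mass $X$ is a step function $\phi=(\phi_1,\phi_2):(0,X)\to C$ with $\phi_1$ nondecreasing and $\phi_2$ nonincreasing. We extend $\phi_2$ by zero beyond $X$, and write $\phi[z]$ for the measure of $\{u:\phi_2(u)>z\}$. For two chains and $\kappa>0$, put
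$$\Delta_\kappa(\phi,\sigma)=\int_0^\infty\big(\sigma[z]-\kappa\,\phi[z]\big)_+dz=\int_0^\infty\big(\sigma_2(u)-\phi_2(u/\kappa)\big)_+du. \tag{13}$$
Both integrals measure the area below $\sigma_2$ and above $\phi_2(\cdot/\kappa)$.

**Lemma B.1.** *Suppose that $f$ and $g$ send masses $X$ and $Y$ through $G'$. There are chains $\phi$ and $\sigma$, of masses $X$ and $Y$, such that:*

1. *if the agents crossing $G'$ in $f$ are ranked by increasing type, then $\phi(u)$ is optimal in $C$ for the agent of rank $u$, for almost all $u$;*
2. $\int\phi=\sum_{e\in G'}f_e\,(a_e,b_e)$;
3. $\int\sigma_1\le\sum_{e\in G'}a_eg_e$;
4. $\Delta_\kappa(\phi,\sigma)\le\sum_{e\in G'}b_e(g_e-\kappa f_e)_+$ *for all $\kappa>0$.*

*Proof.* We use induction on the decomposition. For one edge, take constant chains.

For a series composition, add the chains of the two parts pointwise. The same agents cross both parts, and $C$ is the Minkowski sum of the two hulls. This gives properties 1–3. Property 4 follows from the second integral in (13).

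For a parallel composition, pool the values of the two chains $\phi$. Since $f$ is an equilibrium, a point that is optimal for an agent in the part she uses is also optimal for her in $C$. It lies on the frontier because her type is positive.

Sort the pooled values along the frontier. If $\theta<\theta'$, every optimum for $\theta$ weakly precedes every optimum for $\theta'$. So this order agrees with a ranking by type, and properties 1 and 2 hold.

Pool the two chains $\sigma$ as well, lower each value coordinatewise to a point of the frontier, and sort. This preserves property 3. The new $\phi[z]$ is the sum of the two old ones, and the new $\sigma[z]$ is at most the sum of the two old ones. Property 4 follows from the first integral in (13). ∎

Apply the lemma to the whole network, and lower and sort $\sigma$ once more so that it lies on the frontier. Integrating property 4 as in (10), and using property 3 and (12), gives
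$$SC(g)\ge\int\sigma_1+\int_0^\infty\psi(\phi[z],\sigma[z])\,dz .$$

List the vertices of the frontier together with all values of $\phi$ and $\sigma$, in order, as $p_0,\dots,p_n$. Write $p_l-p_{l-1}=\nu_l(\tau_l,-1)$. By convexity, the $\tau_l$ are nondecreasing.

Let $q_l$ and $y_l$ be the masses that $\phi$ and $\sigma$ place on $\{p_0,\dots,p_{l-1}\}$. Agents with $\theta<\tau_l$ have their optimum in this set, and agents with $\theta>\tau_l$ do not. By property 1, $(\tau_l,q_l)\in\Gamma$.

Let $a_*$ be the first coordinate of $p_0$, and $b_*$ the second coordinate of $p_n$. Property 2 and the last display give
$$SC(f)=a_*+b_*+\sum_l\nu_l\big(\tau_l(1-q_l)+q_l\big),$$
$$SC(g)\ge a_*+b_*+\sum_l\nu_l\big(\tau_l(1-y_l)+\psi(q_l,y_l)\big).$$
Apply (11) to each term, with its own choice of $\eta$. Since $H_d\le1$, we conclude that
$$SC(g)\ge\Big(\inf_\Gamma\ \sup_{\eta\ge0}H_d\Big)SC(f).\qquad∎$$
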